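# Fourier transform versus restriction to the nilpotent cone: relative Weyl groups and Alvis–Curtis duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar, Henderson, Juteau and Riche proved that the two Weyl group actions on the Springer sheaf, defined by Fourier transform and by restriction, differ by the sign character. We extend this to every Levi subgroup and every equivariant perverse sheaf on its nilpotent cone, over the same coefficient rings. We then compare the two functors on the whole derived category of character complexes: they differ by Alvis–Curtis duality. We deduce that all modular cuspidal perverse sheaves are Fourier invariant, and we prove a modular analogue of Lusztig's theorem on restricting character sheaves to the nilpotent cone.

## 1. Introduction

Let $G$ be a connected complex reductive group, with Lie algebra $\mathfrak g$ and nilpotent cone $\mathcal N$. Let $k$ be a commutative noetherian ring of finite global dimension. We write $D_G(X)$ for the bounded equivariant derived category of sheaves of $k$-modules in the classical topology. Perverse sheaves are assumed constructible; other complexes need not be.

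Fix an invariant nondegenerate symmetric form on $\mathfrak g$. Let $\mathbb T$ be the Fourier–Sato transform, normalized to preserve perversity, and let $\mathbb S$ be its inverse. A *character complex* is an object $A=\mathbb SF$ with $F\in D_G(\mathcal N)$, and a *character sheaf* is a perverse one. A character complex gives two objects on $\mathcal N$, namely $\mathbb TA$ and $A|_{\mathcal N}$. The problem is to compare them.

### Known results

* For the Grothendieck–Springer sheaf, both objects are the Springer sheaf up to shift, and the two Weyl group actions differ by the sign character. This is due to Hotta [Ho] in characteristic $0$. For general $k$ it is the main theorem of [AHJR].
* In characteristic $0$, cuspidal sheaves are Fourier invariant [Lu2], and the sign twist holds for sheaves induced from cuspidal ones (see [EM]). Simple character sheaves restrict to shifted simple perverse sheaves on $\mathcal N$ [Lu1, Lu2].
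* Chatterjee and Rider [CR] study relative Weyl group actions on the sheaf induced from a skyscraper, with a twist given by the top cohomology of $G/P$. Their restriction action is defined differently from ours, and we do not use their results.
* Over any field, Achar and Mautner [AM] proved that their geometric Ringel duality $\mathcal R(F)=(\mathbb TF)|_{\mathcal N}[-\operatorname{rk}G]$ is an autoequivalence.
* Fourier invariance of modular cuspidal sheaves was raised as a question in [GS1, Remark 2.13] and [GS2, §2.2]. It is known through classification in some cases, such as $SL_n$ [GS2, Corollary 6.6] and rather good characteristic [GS4].

### New results

Let $P=LU$ be a parabolic subgroup, $\mathfrak z$ the centre of $\mathfrak l$, and $n=\dim\mathfrak z$. For $K\in D_L(\mathfrak l)$, pull $K$ back to $\mathfrak p$, spread it over $G\times^P\mathfrak p\subset\mathfrak g\times G/P$, and shift by $[2\dim U]$. Call the result $\widetilde K$. Parabolic induction is $\operatorname{Ind}K=\pi_*\widetilde K$, where $\pi$ is the projection to $\mathfrak g$. Its left adjoint is $\operatorname{Res}$. For $C\in D_L(\mathcal N_L)$, put
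$$C^\natural=k_{\mathfrak z}[n]\boxtimes C\in D_L(\mathfrak l).$$

Let $L\subset H\subset N_G(L)$. If $K\in\operatorname{Perv}_H(\mathfrak l)$ is pulled back from $\mathfrak l/\mathfrak z$, then Lusztig's intermediate extension construction gives an action $r_K$ of $H/L$ on $\operatorname{Ind}K$ (see §3). For $C\in\operatorname{Perv}_H(\mathcal N_L)$, this applies to both $C^\natural$ and $\mathbb S_{\mathfrak l}C$. We obtain two actions of $H/L$ on $\operatorname{Ind}C$:
$$\rho_C\ \text{ from }\ (\operatorname{Ind}C^\natural)|_{\mathcal N}[-n]\cong\operatorname{Ind}C,\qquad \varphi_C\ \text{ from }\ \mathbb T\operatorname{Ind}\mathbb S_{\mathfrak l}C\cong\operatorname{Ind}C.$$

The first isomorphism is base change. We require the second to be *admissible*: it is the canonical isomorphism $\mathbb T\pi_*\cong\pi_*\mathbb T$, followed by the direct image of an isomorphism $\mathbb T\widetilde{\mathbb S_{\mathfrak l}C}\cong\widetilde C$. The functor $K\mapsto\widetilde K$ is fully faithful, so two admissible isomorphisms differ by an automorphism of $C$. In particular, $\varphi_C$ is independent of the choice when $\operatorname{End}_L(C)=k$.

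**Theorem A.** *For every $L$, $H$ and $C\in\operatorname{Perv}_H(\mathcal N_L)$ there is an admissible isomorphism, natural in $C$, for which*
$$\rho_C(w)=\det(w\,|\,\mathfrak l)\,\varphi_C(w)\qquad(w\in H/L).$$

The isomorphism in [AHJR, Lemma 2.2] is admissible by construction. So the main theorem of [AHJR] is the case where $L$ is a maximal torus, $H=N_G(L)$ and $C=k$. Our proof does not use that case. We do not assume that $C$ is simple or cuspidal, or that $H/L$ is a reflection group.

Next, let $\Delta$ be the set of simple roots, and let $P_I=L_IU_I$, for $I\subset\Delta$, be the standard parabolic subgroups. The *Alvis–Curtis dual* $\mathbf DF$ of $F\in D_G(\mathcal N)$ is the totalization of
$$F\to\bigoplus_{|\Delta\setminus I|=1}\operatorname{Ind}_I\operatorname{Res}_IF\to\cdots\to\operatorname{Ind}_\emptyset\operatorname{Res}_\emptyset F,$$
with $F$ in degree $0$. This is the analogue of the complex of Deligne and Lusztig [DL]; a precise definition is in §4.

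**Theorem B.** *For all character complexes $A$ there is a natural isomorphism*
$$\mathbb TA\cong\mathbf D(A|_{\mathcal N})[-\dim Z(G)].$$
*In particular, over a field, the inverse of geometric Ringel duality is $\mathbf D[\,|\Delta|\,]$.*

This is a categorical counterpart of the relation between Fourier transform and duality found by Kawanaka [Ka] for functions on finite Lie algebras.

Call $F\in D_G(\mathcal N)$ *cuspidal* if $\operatorname{Res}_IF=0$ for all $I\ne\Delta$. Put $\epsilon(w)=\det(w\,|\,\mathfrak z)$.

**Theorem C.**

1. *Every cuspidal $F\in D_G(\mathcal N)$ satisfies $\mathbb TF\cong F^\natural\cong\mathbb SF$, naturally in $F$.*
2. *If $C\in\operatorname{Perv}_H(\mathcal N_L)$ is cuspidal for $L$ and $A=\operatorname{Ind}C^\natural$, then $\mathbb TA\cong A|_{\mathcal N}[-n]\otimes\epsilon$, equivariantly for $H/L$.*

Part 1 answers the question of [GS1, GS2] for all groups and all characteristics.

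Finally, let $k$ be an algebraically closed field. Simple character sheaves $A_E$ are labelled by a Levi subgroup $L$, a simple cuspidal perverse sheaf $C$ on $\mathcal N_L$, and a simple $k[N_G(L)/L]$-module $E$. The modular generalized Springer correspondence is $E\mapsto F_E=\mathbb TA_E$ (see §5). In positive characteristic, $A_E|_{\mathcal N}$ need not be a shifted simple object, and for this reason a restriction theorem was considered unlikely in [GS5, §2]. The following statement holds.

**Theorem D.** *Let $K=A_E|_{\mathcal N}[-n]$. Then ${}^pH^jK=0$ for $j<0$, and the socle of ${}^pH^0K$ is $F_{E\otimes\epsilon}$. Apart from this socle, every composition factor of every ${}^pH^jK$ lies in a series whose Levi subgroup strictly contains a conjugate of $L$.*

Thus the entire modular generalized Springer correspondence can be defined by restriction, and the two definitions differ by $\epsilon$.

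All four theorems rest on Theorem 2.3, which computes a Fourier transform as the vanishing cycles of a quadratic form. We do not treat the étale setting.

**Conventions.** All functors are derived. We write $K_S$ for the restriction of $K$ to a locally closed set $S$, extended by zero, and $R\Gamma_ZK$ for the complex of sections supported in a closed set $Z$. *Conic* refers to scaling by $\mathbb R_{>0}$. Objects of $D_G(\mathcal N)$ are conic.

We use the standard isomorphisms $\mathbb T\widetilde K\cong\widetilde{\mathbb T_{\mathfrak l}K}$ and $\mathbb T_{\mathfrak l}\operatorname{Res}\cong\operatorname{Res}\mathbb T$ on conic complexes ([KS, Proposition 3.7.14], [Mi, Lemma 4.2]). By base change, $\operatorname{Ind}$ and $\operatorname{Res}$ commute with restriction to nilpotent cones and preserve nilpotent support.

## 2. Vanishing cycles of a quadratic form

For a continuous function $h:X\to\mathbb R$, put
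$$\Phi_hK=R\Gamma_{\{h=0\}}(K_{\{h\le0\}}).$$
If $j$ is the inclusion of $\{h<0\}$, there is a distinguished triangle
$$\Phi_hK\to K_{\{h\le0\}}\to j_*j^*K\to.\tag{1}$$
By base change, $\Phi_h$ commutes with proper direct images, and with inverse images under maps that are locally projections $X\times\mathbb R^m\to X$. The object $\Phi_hK$ depends only on $K$ and on the sign of $h$ on its support.

Let $V$ be a complex vector space of dimension $d$ with a nondegenerate symmetric form. Put
$$b(x,y)=\operatorname{Re}\langle x,y\rangle,\qquad Q(x)=\tfrac12b(x,x),\qquad Z=\{Q=0\},\qquad\Phi=\Phi_Q.$$
With $p_1,p_2:V\times V\to V$ the projections, we have
$$\mathbb TF=p_{2!}(p_1^*F)_{\{b\le0\}}[d],\qquad\mathbb SF=p_{2!}(p_1^*F)_{\{b\ge0\}}[d].$$

**Lemma 2.1.** *Let $K$ be a complex on $X$.*

1. *On $X\times\mathbb R$, with coordinate $t$, we have $\Phi_t(K\boxtimes k_{\mathbb R})=0$.*
2. *On $X\times V$ we have $\Phi_Q(K\boxtimes k_V)=K\boxtimes\Phi(k_V)$. Moreover $\Phi(k_V)\cong k_{\{0\}}[-d]\otimes\det$, equivariantly for the complex orthogonal group $O(V)$.*

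*Proof.* Compute the stalks of (1) using product neighbourhoods. The set $\{t<0\}$ is contractible near $t=0$. So is $\{Q<0\}$ near a nonzero point of $Z$, where $Q$ is a submersion. Since $Q$ has signature $(d,d)$, the set $\{Q<0\}$ near $0$ retracts onto a sphere $S^{d-1}$ in a maximal negative definite subspace.

For $d>0$, the group $O(V)$ has two components. The nonidentity component contains a reflection of this sphere, which acts by $-1$ on its reduced cohomology. The case $d=0$ is trivial. ∎

We fix an isomorphism as in part 2.

Suppose that $F$ is conic, $\lambda$ is a real linear form on $V$, and $I\subset\mathbb R\setminus\{0\}$ is an interval homeomorphic to $[0,1)$. Then
$$R\Gamma_c(\lambda^{-1}(I),F)=0.\tag{2}$$
Indeed, for $c\in I$, scaling identifies $\lambda^{-1}(I)$ with $\lambda^{-1}(c)\times I$. The complex $F$ is pulled back from the first factor, and $R\Gamma_c(I,k)=0$.

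We need Fourier inversion in the following explicit form.

**Lemma 2.2.** *On conic complexes there is an $O(V)$-equivariant isomorphism $\mathrm{id}\to\mathbb S\mathbb T$ induced by a morphism of integral kernels.*

*Proof.* The kernel of $\mathbb S\mathbb T[-2d]$, in the variables $(x,x')$, is the $!$-direct image along $y$ of the constant sheaf on $\{b(x,y)\le0\le b(x',y)\}$. This set is closed in $\{b(x,y)\le b(x',y)\}$. The larger set gives the constant sheaf on the diagonal shifted by $[-2d]$, because closed half-spaces have no compactly supported cohomology. Restriction therefore gives a morphism $\mathrm{id}\to\mathbb S\mathbb T$.

Fix $(x',y)$ and put $c=b(x',y)$. The difference of the two sets is given by $b(x,y)\in(0,c]$ if $c>0$, and by $b(x,y)\in(-\infty,c]$ if $c<0$. It is empty if $c=0$. Now apply (2). ∎

**Theorem 2.3.** *Let $F$ be a conic complex on $V$ supported on $Z$. There is a natural isomorphism*
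$$F\otimes\det\ \xrightarrow{\ \sim\ }\ \Phi(\mathbb SF),$$
*also in the equivariant derived category of any algebraic group acting through $O(V)$. Equivalently, $\mathbb TA\otimes\det\cong\Phi A$ for every conic $A$ with $\mathbb TA$ supported on $Z$.*

*The same holds on $V\times Y$, for $Y$ a compact manifold, and both isomorphisms commute with direct image along $V\times Y\to V$.*

The proof completes the square, as in the $SL_2$ relation behind the Weil representation. When $F$ is supported on an isotropic subspace of dimension $d/2$, the theorem reduces to the familiar description of the Fourier transform as vanishing cycles of a duality pairing.

*Proof.* **Construction.** Put $g(x,y)=Q(y-x)$. By Lemma 2.1(2), in the coordinates $(x,y-x)$, the object $\Phi_g(p_1^*F)$ is $F[-d]\otimes\det$ placed on the diagonal. The first arrow of (1) thus gives
$$F[-d]\otimes\det\to p_{2!}(p_1^*F)_{\{g\le0\}}.\tag{3}$$

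On the support of $p_1^*F$ we have $g=Q(y)-b(x,y)$. The set $\{b(x,y)\ge Q(y)\}$ contains $\{b(x,y)\ge0,\ Q(y)\le0\}$ as a closed subset. For fixed $y$, their difference is given by $b(x,y)\in[Q(y),\infty)$ if $Q(y)>0$, and by $b(x,y)\in[Q(y),0)$ if $Q(y)<0$. It is empty if $Q(y)=0$. By (2), restriction identifies the target of (3) with $(\mathbb SF)_{\{Q\le0\}}[-d]$. We obtain
$$\theta:F\otimes\det\to(\mathbb SF)_{\{Q\le0\}}.$$
Since $F$ is supported on $Z$, the map $\theta$ factors uniquely through $\Phi(\mathbb SF)$. It suffices to prove that $R\Gamma_Z$ kills the cone of $\theta$. For this we may forget equivariance.

**The cone.** Let $\Sigma\subset V\times\mathbb R$ be a Euclidean unit sphere, with coordinates $(\omega,u)$. Identify $V$ with the hemisphere $\{u>0\}$ by $x=\omega/u$. Extend $F$ by zero to $\Sigma$, and let $K$ be its pullback to $\Sigma\times V$. Put
$$h(\omega,u,y)=uQ(y)-b(\omega,y).$$

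Where $u=0$ we have $\omega\neq0$, so $d_yh\ne0$. Near such a point we can use $h$ as one of the coordinates along $V$, and Lemma 2.1(1) gives $\Phi_hK=0$ there. Where $u>0$ we have $h=ug$ on the support of $K$.

Hence $\Phi_hK\to K_{\{h\le0\}}$ is the extension by zero of the morphism used in (3). Let $p:\Sigma\times V\to V$ be the projection, which is proper. By (1), the cone of $\theta[-d]$ is $p_*j_*j^*K$, where $j$ is the inclusion of $\{h<0\}$.

**Vanishing.** Let $K'$ be the $!$-restriction of $K$ to $\Sigma\times Z$. By base change, the $!$-restriction of $p_*j_*j^*K$ to $Z$ is the $*$-direct image of $K'|_\Omega$, where
$$\Omega=\{b(\omega,y)>0\}\subset\Sigma\times Z.$$

On $\{\omega\ne0\}$ use the coordinates $(\omega/|\omega|,u,y)$, with $u\in(-1,1)$, and let $\sigma$ be the projection forgetting $u$. Then $\Omega=\Omega_0\times(-1,1)$ for some $\Omega_0$. Since $F$ is conic, on $\{\omega\neq0\}$ we have
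$$K\cong(\sigma^*K_1)_{\{u>0\}}\cong R\Gamma_{\{u\ge0\}}\sigma^*K_1$$
for some $K_1$. Now $!$-restriction commutes with $R\Gamma_{\{u\ge0\}}$ and with $\sigma^*=\sigma^![-1]$. So $K'|_\Omega\cong R\Gamma_{\{u\ge0\}}\sigma^*K_2$ for some $K_2$ on $\Omega_0$.

The direct image of this object under $\sigma$ is the fibre of the restriction map from $(-1,1)$ to $(-1,0)$. By homotopy invariance that map is the identity of $K_2$, so the fibre is zero. This proves the isomorphism.

**Parameters.** The argument is unchanged with an extra factor $Y$. Both $\theta$ and the isomorphism of Lemma 2.2 are induced by morphisms of kernels independent of $Y$. They therefore commute with direct image along $Y$, by the projection formula and proper base change. So does the unique factorization through $R\Gamma_Z$. ∎

## 3. Relative Weyl groups: proof of Theorem A

Put $\mathfrak c_L=\mathfrak l/\!/L$, with quotient map $\chi_L$, and put $\mathfrak X=\mathfrak g\times_{\mathfrak c_G}\mathfrak c_L$. The map $G\times^P\mathfrak p\to\mathfrak g$ factors as
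$$G\times^P\mathfrak p\xrightarrow{\ \nu\ }\mathfrak X\xrightarrow{\ f\ }\mathfrak g,$$
with $\nu$ proper and $f$ finite. Write $\mathcal IK=\nu_*\widetilde K$, so that $\operatorname{Ind}=f_*\mathcal I$. The group $H/L$ acts on $\mathfrak X$ through $\mathfrak c_L$, and $f$ is invariant.

Let $\mathfrak l^\circ$ be the set of $x\in\mathfrak l$ such that $\operatorname{ad}x$ is invertible on $\mathfrak g/\mathfrak l$. It is the preimage of an open subset of $\mathfrak c_L$. Let $\mathfrak X^\circ\subset\mathfrak X$ be the preimage of the same subset.

**Lemma 3.1.** *The maps $G\times^L\mathfrak l^\circ\to G\times^P(\mathfrak l^\circ+\mathfrak u)\to\mathfrak X^\circ$ are homeomorphisms.*

*Proof.* The first comes from the standard isomorphism $U\times\mathfrak l^\circ\cong\mathfrak l^\circ+\mathfrak u$ given by conjugation. The second is proper, so it suffices to prove that the composite is bijective.

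For semisimple $s\in\mathfrak l^\circ$, the centralizer $G_s$ is connected, hence contained in $L$. Given $(x,c)\in\mathfrak X^\circ$, choose such an $s$ over $c$. After conjugating, the semisimple part $x_s$ equals $s$. Then $x\in\mathfrak l^\circ$ and $\chi_L(x)=c$, which proves surjectivity.

Suppose that $x,x'\in\mathfrak l^\circ$ satisfy $\chi_L(x)=\chi_L(x')$ and $g\cdot x=x'$. After conjugating by $L$ we have $x_s=x'_s$, so $g\in L$. This proves injectivity. ∎

**Lemma 3.2.** *If $K\in\operatorname{Perv}_L(\mathfrak l)$ is pulled back from $\mathfrak l/\mathfrak z$, then $\mathcal IK$ is perverse and is the intermediate extension of its restriction to $\mathfrak X^\circ$.*

*Proof.* We first show that $\mathcal I$ is t-exact on constructible complexes. Since $f$ is finite, it suffices to treat $\operatorname{Ind}$. We use Lusztig's estimate ([Lu1, Proposition 1.2]; see [Le, Proposition 5.1.15] for Lie algebras). For $x\in\mathfrak g$ and $y\in\mathfrak l$, it says
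$$\dim\{gP: g^{-1}\cdot x\in L\cdot y+\mathfrak u\}\le\tfrac12(\dim G_x-\dim L_y).$$

Choose an $L$-stable stratification adapted to the given complex, such that $\dim L_y$ is constant on each stratum. Let $S$ be a stratum, $c$ this constant, and $m=\dim\chi_L(S)$. Fibres of adjoint quotients are finite unions of orbits. Hence $\widetilde S=G\times^P(S+\mathfrak u)$ has dimension $\dim G-c+m$.

For the same reason, the points $x\in\pi(\widetilde S)$ with $\dim G_x=c'$ form a set of dimension at most $\dim G-c'+m$. By the estimate, their fibres in $\widetilde S$ have dimension at most $(c'-c)/2$. So $\pi$ is stratified semismall, which gives t-exactness [MV, Lemma 4.3].

Now $K$ is constructible for a stratification stable under translation by $\mathfrak z$. The closed set $\mathfrak l\setminus\mathfrak l^\circ$ contains no coset of $\mathfrak z$, so it has positive codimension in every stratum. The $*$- and $!$-restrictions of $K$ to it therefore lie in ${}^pD^{\le-1}$ and ${}^pD^{\ge1}$ respectively. The t-exact functor $\mathcal I$ commutes with both restrictions. So $\mathcal IK$ satisfies the same bounds on $\mathfrak X\setminus\mathfrak X^\circ$, and these bounds characterize the intermediate extension. ∎

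Define $e:\mathfrak l^\circ\to\mathfrak X^\circ$ by $e(x)=(x,\chi_L(x))$. This map is equivariant for the diagonal homomorphism $H\to G\times H/L$. By Lemma 3.1 it induces equivalences
$$D_G(\mathfrak X^\circ)\cong D_L(\mathfrak l^\circ),\qquad D_{G\times H/L}(\mathfrak X^\circ)\cong D_H(\mathfrak l^\circ),$$
and canonically $e^*\mathcal IK=K|_{\mathfrak l^\circ}[2\dim U]$.

If $K$ in Lemma 3.2 is $H$-equivariant, then $\mathcal IK|_{\mathfrak X^\circ}$ is therefore $H/L$-equivariant. This structure extends uniquely to $\mathcal IK$, since intermediate extension is fully faithful. Applying $f_*$ defines the action $r_K$ on $\operatorname{Ind}K$. For $L$ a maximal torus and $K$ constant, it is the usual action by deck transformations.

The function $Q$ descends to $\mathfrak c_G$ and $\mathfrak c_L$, so $\Phi$ is defined on all the spaces above. By the base change properties in §2, it commutes with $K\mapsto\widetilde K$, with $\mathcal I$, and with $f_*$.

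**Proposition 3.3.** *Let $B$ be an $H$-equivariant character sheaf on $\mathfrak l$, and put $C'=\Phi B$. Then $C'\in\operatorname{Perv}_H(\mathcal N_L)$, and the isomorphism*
$$\mathbb T\operatorname{Ind}B\cong\Phi\operatorname{Ind}B\cong\operatorname{Ind}C'\tag{4}$$
*carries $\mathbb T(r_B)$ to $\rho_{C'}$.*

*Proof.* Theorem 2.3 for $\mathfrak l$ gives $C'\cong\mathbb T_{\mathfrak l}B\otimes\det$, which proves the first claim. The first isomorphism in (4) is Theorem 2.3 for $\mathfrak g$, where $\det$ is trivial because $G$ is connected. It is natural, so it carries $\mathbb T(r_B)$ to $\Phi(r_B)$.

To identify $\Phi(r_B)$, we translate the quadratic form along $\mathfrak z$. The vector group $\mathfrak z$ acts on $\mathfrak c_L$ by translation. For a space $X$ with a map $c:X\to\mathfrak c_L$, define
$$h(x,z)=Q(c(x)-z),\qquad\Psi K=\operatorname{pr}_!\Phi_h(K\boxtimes k_{\mathfrak z}),$$
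where $\operatorname{pr}:X\times\mathfrak z\to X$ is the projection. The map $k_{\mathfrak z}\to k_{\{0\}}$ induces a natural transformation $\beta:\Psi\to\Phi$. Both $\Psi$ and $\beta$ have the base change properties of $\Phi$ for maps over $\mathfrak c_L$. We obtain a commutative square
$$\begin{array}{ccc}\Psi\mathcal IB&\xrightarrow{\ \beta\ }&\Phi\mathcal IB\\ \downarrow\wr&&\downarrow\wr\\ \mathcal I\Psi B&\xrightarrow{\ \mathcal I\beta\ }&\mathcal I\Phi B.\end{array}\tag{5}$$

Since $B$ is pulled back from $\mathfrak l/\mathfrak z$, the substitution $x'=x-z$ gives an $H$-equivariant isomorphism $\Psi B\cong k_{\mathfrak z}\boxtimes C'$. Under it, $\beta_B$ is restriction to $\{0\}\times\mathcal N_L$.

The function $h$ is invariant under the diagonal action of $H/L$, so the top row of (5) is $H/L$-equivariant. Over $\mathfrak X^\circ$, the left vertical arrow is identified with the base change isomorphism $e^*\Psi\cong\Psi e^*$. This does not involve $P$, and it is equivariant because $e$ is. By Lemma 3.2, $\mathcal I\Psi B[n]$ is an intermediate extension from $\mathfrak X^\circ$. Hence the left vertical arrow is equivariant on all of $\mathfrak X$.

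Apply $f_*$ to (5). The bottom arrow becomes the restriction map
$$\operatorname{Ind}(k_{\mathfrak z}\boxtimes C')\to\operatorname{Ind}(k_{\mathfrak z}\boxtimes C')_{\mathcal N}=\operatorname{Ind}C'.$$
We have shown that it intertwines $r_{C'^\natural}$ with the action transported from $\Phi(r_B)$. By definition, $\rho_{C'}$ is the unique action with this property. ∎

*Proof of Theorem A.* Take $B=\mathbb S_{\mathfrak l}C$. By Theorem 2.3, $C'\cong C\otimes\det(\,\cdot\,|\,\mathfrak l)$ as $H$-equivariant sheaves. Twisting the equivariant structure by this character multiplies $\rho_C$ by it. So (4) gives an isomorphism $\mathbb T\operatorname{Ind}B\cong\operatorname{Ind}C$, natural in $C$, with $\varphi_C(w)=\det(w\,|\,\mathfrak l)\rho_C(w)$. The determinant is $\pm1$, so this is the stated formula.

Apply the last assertion of Theorem 2.3 with $Y=G/P$. It shows that our isomorphism is $\mathbb T\pi_*\cong\pi_*\mathbb T$ followed by the direct image of
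$$\mathbb T\widetilde B\cong\Phi\widetilde B\cong\widetilde{\Phi B}\cong\widetilde C.$$
Hence it is admissible. ∎

## 4. Alvis–Curtis duality: proofs of Theorems B and C

In this section we regard derived categories as stable $\infty$-categories with their six-functor formalism [Sc], so that total fibres are functorial.

The correspondences defining induction compose. They make $I\mapsto D_{L_I}(\mathfrak l_I)$ a diagram of categories, with transition functors $\operatorname{Ind}_J^I$ for $J\subset I$. In such a diagram with left adjoints, the units of adjunction attach to an object $F$ at the vertex $\Delta$ a commutative cube $I\mapsto\operatorname{Ind}_I\operatorname{Res}_IF$. We define $\mathbf DF$ to be its total fibre:
$$\mathbf DF=\operatorname{fib}\Big(F\to\lim_{I\subsetneq\Delta}\operatorname{Ind}_I\operatorname{Res}_IF\Big).$$

**Reductions.** Let $\mathfrak g'=[\mathfrak g,\mathfrak g]$. For $F\in D_G(\mathcal N)$ we have
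$$\mathbb S_{\mathfrak g}F=k_{Z(\mathfrak g)}[\dim Z(G)]\boxtimes\mathbb S_{\mathfrak g'}F.$$
For Theorems B and C(1) we may therefore intersect all Lie algebras with $\mathfrak g'$, keeping the groups. Thus we assume $\mathfrak g$ semisimple, and the shift in Theorem B disappears.

Rescaling the simple factors of $\mathfrak g$ is $G$-equivariant and preserves $\mathcal N$ and all parabolic subalgebras. So we may also assume that the form is minus the Killing form.

Write the Cartan subalgebra as $\mathfrak t=\mathfrak a\oplus\sqrt{-1}\,\mathfrak a$, where $\mathfrak a$ is the real span of the coroots. Let $(\,,)$ be the Killing form on $\mathfrak a$. Then
$$Q(s)=\tfrac12\big(|\operatorname{Im}s|^2-|\operatorname{Re}s|^2\big)\qquad(s\in\mathfrak t).\tag{6}$$

**A cube on $\mathfrak g$.** Let $W_I$ be the Weyl group of $L_I$. For $x\in\mathfrak l_I$, choose $s\in\mathfrak t$ that is $L_I$-conjugate to $x_s$. Let $a_I(x)$ be the unique element of $W_I\cdot\operatorname{Re}s$ that is dominant for $I$. This defines a continuous $L_I$-invariant map $a_I:\mathfrak l_I\to\mathfrak a$. Put
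$$Y_I=\{x\in\mathfrak l_I: a_I(x)\text{ is dominant for }\Delta\}.$$
This set is closed and contains $\mathcal N_{L_I}$, and $Y_\Delta=\mathfrak g$.

The complexes supported on the sets $Y_I$ form a subdiagram. In it, the left adjoint of $\operatorname{Ind}_J^I$ is $K\mapsto(\operatorname{Res}_J^IK)_{Y_J}$. So any $A\in D_G(\mathfrak g)$ gives a cube
$$M_I=\operatorname{Ind}_I\big((\operatorname{Res}_IA)_{Y_I}\big),\qquad M_\Delta=A.$$
Let $T$ be its total fibre.

The complexes supported on nilpotent cones form a smaller subdiagram. Passing to it gives a morphism of cubes $M_I\to\operatorname{Ind}_I\operatorname{Res}_I(A_{\mathcal N})$, which is an isomorphism over $\mathcal N$ by base change. Hence
$$T|_{\mathcal N}\cong\mathbf D(A|_{\mathcal N}).\tag{7}$$

**Lemma 4.1.** *For any $A$, the object $T$ is supported on $\{a_\Delta=0\}$.*

*Proof.* The open sets $O_\alpha=\{\alpha\circ a_\Delta>0\}$, for $\alpha\in\Delta$, cover $\{a_\Delta\neq0\}$. Fix $\alpha$. It suffices to show that each edge $M_I\to M_J$, with $\alpha\in I$ and $J=I\setminus\{\alpha\}$, is an isomorphism over $O_\alpha$.

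This edge is $\operatorname{Ind}_I$ applied to a unit
$$K\to\operatorname{Ind}_J^I\big((\operatorname{Res}_J^IK)_{Y_J}\big),$$
with $K$ supported on $Y_I$. Put $Y_I^\alpha=Y_I\cap O_\alpha$, and similarly for $J$. By proper base change, it suffices to show that the unit is an isomorphism over $Y_I^\alpha$.

Let $P'=P_J\cap L_I$, and let $\mathfrak u'$ be its nilradical. The preimages of $Y_I^\alpha$ and $Y_J^\alpha$ in $Y_J+\mathfrak u'$ coincide. So the adjunction restricts to the one given by the correspondence of quotient stacks
$$Y_J^\alpha/L_J\longleftarrow(Y_J^\alpha+\mathfrak u')/P'\longrightarrow Y_I^\alpha/L_I.$$
We show that both arrows are isomorphisms.

Let $s\in\mathfrak t$ have dominant real part with $\alpha(\operatorname{Re}s)>0$. Every root in $\mathfrak u'$ involves $\alpha$, so it has positive real part on $s$. Thus $Y_J^\alpha$ lies in the open set of Lemma 3.1 for the pair $L_J\subset L_I$. By that lemma, the left arrow is an isomorphism.

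The right arrow is proper and surjective. By the same lemma, it is an isomorphism provided that any two $W_I$-conjugate elements $s,s'$ as above are $W_J$-conjugate. Suppose $s'=ws$ with $w\in W_I$. Both real parts are dominant, so $w$ fixes $\operatorname{Re}s$. The stabilizer of a dominant element is generated by the simple reflections fixing it, so $w\in W_J$. ∎

**Lemma 4.2.** *If $A$ is a character complex and $I\ne\Delta$, then $\Phi M_I=0$.*

*Proof.* Write $A=\mathbb SF$ and put $R=\operatorname{Res}_IA\cong\mathbb S_{\mathfrak l_I}\operatorname{Res}_IF$. The centre of $\mathfrak l_I$ is orthogonal to the support of $\operatorname{Res}_IF$. Hence $R$ is pulled back from the quotient of $\mathfrak l_I$ by its centre. Since $\Phi$ commutes with induction, it suffices to show that $\Phi(R_{Y_I})=0$.

Choose $\alpha\in\Delta\setminus I$, and let $\varpi\in\mathfrak a$ be its fundamental coweight. It is central in $\mathfrak l_I$, and $a_I(x+t\varpi)=a_I(x)+t\varpi$ for real $t$. Put $Y'=\{x\in Y_I:\alpha(a_I(x))=0\}$. Then $(x,t)\mapsto x+t\varpi$ is a homeomorphism $Y'\times[0,\infty)\to Y_I$, and
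$$Q(x+t\varpi)=Q(x)-t\,(a_I(x),\varpi)-\tfrac12t^2|\varpi|^2.$$

Both $a_I(x)$ and $\varpi$ are dominant, so $(a_I(x),\varpi)\ge0$. The displayed function therefore decreases strictly to $-\infty$ for $t\ge0$. Let $\tau(x)$ be the least $t\ge0$ at which it is nonpositive. The quadratic formula shows that $\tau$ is continuous.

The map $(x,t)\mapsto x+(\tau(x)+t)\varpi$ identifies $Y'\times[0,\infty)$ with $Y_I\cap\{Q\le0\}$. In these coordinates $R$ is pulled back from $Y'$, and $\{Q=0\}$ is a closed subset of $Y'\times\{0\}$. By homotopy invariance, $R\Gamma_{Y'\times\{0\}}$ kills every complex on $Y'\times[0,\infty)$ pulled back from $Y'$. Hence so does $R\Gamma_{\{Q=0\}}$. ∎

*Proof of Theorem B.* Lemma 4.2 gives $\Phi T\cong\Phi A$. By Lemma 4.1 and (6), we have $Q\ge0$ on the support of $T$, with equality exactly at its nilpotent points. Hence $\Phi T=T_{\mathcal N}$. Theorem 2.3 and (7) now give
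$$\mathbb TA\cong\Phi A\cong\Phi T\cong T|_{\mathcal N}\cong\mathbf D(A|_{\mathcal N}).$$

Negating the form exchanges $\mathbb S$ and $\mathbb T$. For reductive $G$ we therefore also have
$$F\cong\mathbf D\big((\mathbb TF)|_{\mathcal N}\big)[-\dim Z(G)]=\mathbf D\mathcal R(F)[\,|\Delta|\,].$$
Over a field $\mathcal R$ is an equivalence of the constructible category [AM, Theorem 4.2], so this identifies its inverse. ∎

*Proof of Theorem C.* (1) Let $F$ be cuspidal and $A=\mathbb SF$. Then $\operatorname{Res}_IA=0$ for $I\neq\Delta$, so $T=A$. By Lemma 4.1, $A$ is supported on $\{a_\Delta=0\}$. The same argument applies to the pullback of $A$ under multiplication by $\sqrt{-1}$. So $A$ is supported on $\mathcal N$, a fact that goes back to Lusztig and Mirković [Mi, Lemma 4.4].

Since $Q$ vanishes on $\mathcal N$, we have $\Phi A=A$. Theorem 2.3 then gives $F\cong\mathbb SF$. Restoring the centre gives $\mathbb SF\cong F^\natural$, and negating the form gives $\mathbb TF\cong F^\natural$.

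(2) By part 1 for $L$, the sheaf $B=C^\natural$ is a character sheaf. On its support, $Q(z+x)=Q(z)$ for $z\in\mathfrak z$ and $x\in\mathcal N_L$. Lemma 2.1(2) gives $\Phi B\cong C\otimes\epsilon$, equivariantly for $H$. Now apply Proposition 3.3. ∎

## 5. Simple character sheaves: proof of Theorem D

Let $k$ be an algebraically closed field. We use the following published results. Here $\operatorname{Res}_M$ may be taken with respect to any parabolic subgroup with Levi factor $M$.

**(F1)** On nilpotent cones, $\operatorname{Ind}$ and $\operatorname{Res}$ are t-exact, and the right adjoint of $\operatorname{Ind}$ is $\operatorname{Res}$ for the opposite parabolic. Restriction to $\mathcal N$ is fully faithful on constructible character complexes [AM, §3 and Theorem 4.2].

**(F2)** Every simple object of $\operatorname{Perv}_G(\mathcal N)$ is a quotient of $\operatorname{Ind}C$ for a pair $(L,C)$ with $C$ simple and cuspidal. The pair is unique up to conjugacy and is called its *series*. The object $\operatorname{Ind}C$ is independent of the parabolic ([GS2, §2.2], [GS3, Theorem 1.1]).

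**(F3)** Such a $C$ has a canonical $N_G(L)$-equivariant structure. The simple quotients $A_E$ of $\operatorname{Ind}C^\natural$ are indexed by the simple $k[N_G(L)/L]$-modules $E$, with $\operatorname{Hom}(\operatorname{Ind}C^\natural,A_E)\cong E$. This is [GS2, Theorem 3.1], whose hypotheses are verified for all groups in [GS3].

**(F4)** We have $\operatorname{Res}_M\operatorname{Ind}C=0$ unless $M$ contains a conjugate of $L$. All composition factors of $\operatorname{Res}_L\operatorname{Ind}C$ are cuspidal. Both facts follow from the Mackey filtration [GS3, Theorem 2.2].

By Theorem C, the objects $F_E=\mathbb TA_E$ are the simple quotients of $\operatorname{Ind}C$. Put $K=A_E|_{\mathcal N}[-n]$, and let $N_G(L)/L$ act on $\operatorname{Ind}C$ through $\rho_C$. Then (F1), (F3) and Theorem C(2) give
$$\operatorname{Hom}(\operatorname{Ind}C,K)\cong E,\qquad\operatorname{Hom}(\operatorname{Ind}C,F_E)\cong E\otimes\epsilon.\tag{8}$$

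**Vanishing in negative degrees.** Let $(M,C')$ be any series, and put $m=\dim Z(M)$. By (F1) and Theorem C,
$$\begin{aligned}\operatorname{Hom}(\operatorname{Ind}C',K[j])&\cong\operatorname{Hom}(\operatorname{Ind}C'^\natural,A_E[j+m-n])\\&\cong\operatorname{Hom}(\operatorname{Ind}C',F_E[j+m-n]).\end{aligned}\tag{9}$$
Suppose this space is nonzero. By adjunction $\operatorname{Res}_MF_E\ne0$, so $m\le n$ by (F4). Perverse sheaves have no negative extensions, so $j\ge n-m\ge0$.

Let $j$ be minimal with ${}^pH^jK\ne0$. Choose a simple subobject of ${}^pH^jK$, and let $(M,C')$ be its series. Then (9) is nonzero, so $j\ge0$. By (8), $j=0$.

**The socle.** For $j=0$, nonvanishing of (9) forces $m=n$, and then $F_E$ lies in the series $(M,C')$. So every simple subobject of ${}^pH^0K$ lies in the series $(L,C)$.

The module $\operatorname{Hom}(\operatorname{Ind}C,\operatorname{soc}{}^pH^0K)$ is therefore a direct sum of nonzero modules, one for each simple summand of the socle. By (8) it embeds in the simple module $E$. Hence the socle is simple, and (8) identifies it with $F_{E\otimes\epsilon}$.

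**The remaining factors.** By (F1) and (F2), a simple object in a series $(M,C')$ is not killed by $\operatorname{Res}_M$. We also have
$$\operatorname{Res}_MK\cong(\mathbb S_{\mathfrak m}\operatorname{Res}_MF_E)|_{\mathcal N_M}[-n].\tag{10}$$
By exactness and (F4), the series of each composition factor of each ${}^pH^jK$ thus has a Levi subgroup containing a conjugate of $L$.

Take $M=L$. The object $\operatorname{Res}_LF_E$ is cuspidal by (F4). So (10) and Theorem C(1) give $\operatorname{Res}_LK\cong\operatorname{Res}_LF_E$. Let $\ell(E)$ be the length of this perverse sheaf. By exactness,
$$\ell(E)=\ell(E\otimes\epsilon)+\sum_S\operatorname{length}(\operatorname{Res}_LS),$$
where $S$ runs over the remaining composition factors, counted with multiplicity.

Hence $\ell(E)\ge\ell(E\otimes\epsilon)$. Since $\epsilon^2=1$, the same argument applied to $E\otimes\epsilon$ gives the reverse inequality. So $\operatorname{Res}_LS=0$ for every remaining factor $S$. The Levi subgroup of its series therefore strictly contains a conjugate of $L$. ∎
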